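\documentclass[a4paper,3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\prt}{\partial}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\begin{frontmatter}

\title{Quasiclassical integrability condition and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasiclassical integrability condition of Kamchatnov and Shaykin requires the wave number of a packet to be a function of the local background. In several examples it reproduces the quasiclassical limit of an AKNS Lax pair. We determine exactly when it leads to a Lax pair, for any number of wave variables and any nondegenerate irreducible algebraic dispersion relation. A quasiclassical Lax pair in some semisimple Lie algebra exists if and only if this condition holds and the dispersionless flow preserves the resonant triads that emerge from active long-wave--short-wave resonances. The pair can then be chosen of type $A$, $D$ or $E$, with a rational spectral parameter, and each sound branch has $2h-4$ active resonances, where $h$ is the Coxeter number. The AKNS scheme is the case $h=2$. In this case we find the general form of the dispersion relation and realize it, up to a reciprocal transformation, by an exact Lax pair. An explicit example shows that the original condition alone is not sufficient.
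\end{abstract}

\end{frontmatter}

\section{Introduction}

A Lax pair is usually found by a guess, and neither its Lie algebra nor its spectral parameter is visible in the wave equation. It is natural to ask whether they can be recovered from two physical characteristics of the system, its dispersionless limit and its linear dispersion relation.

The defocusing nonlinear Schr\"odinger (NLS) equation suggests that they can. Let a short wave packet move along a smooth flow with density $\rho$ and velocity $u$. Shaykin and Kamchatnov \cite{sk} found that its wave number obeys
\begin{equation}\label{nls}
k^2=(q-u)^2-4\rho,\qquad q=\mathrm{const},
\end{equation}
for every such flow, and Kamchatnov \cite{k23} identified $q$ with the spectral parameter. In Ref.~\cite{ks} the existence of such an integral was proposed as a test of integrability in the Ablowitz--Kaup--Newell--Segur (AKNS) scheme \cite{akns}. For a Lax pair
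\begin{equation}\label{scalar}
\phi_{xx}=\mathcal A\phi,\qquad \phi_t=-\tfrac12\mathcal B_x\phi+\mathcal B\phi_x,
\end{equation}
it was argued there that the quasiclassical limits of $\mathcal A$ and $\mathcal B$ are
\begin{equation}\label{AB}
\overline{\mathcal A}=-k^2/4,\qquad \overline{\mathcal B}=-\om/k,
\end{equation}
and this was checked on three two-component systems. Kamchatnov \cite{k24a,k24b} then asked whether one can pass from the test back to a Lax pair, and did so for two families of dispersion relations (see also the review \cite{k25}).

Here we answer this question at the quasiclassical level, for any number of wave variables and any semisimple Lie algebra. The test has to be supplemented by one condition on three-wave resonances. The two conditions together are necessary and sufficient, and they force the waves with a common value of the integral to form a simply laced root system (Theorem~\ref{main}). The AKNS scheme is singled out by the absence of active resonances, and in that case we also obtain an exact pair (Theorem~\ref{aknsthm}).

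Several of the ideas involved are known. Resonances were used as a test of integrability by Zakharov and Schulman \cite{zs}. Conservation laws for quasimomenta go back to Whitham theory \cite{krichever}. Drinfeld and Sokolov \cite{ds} constructed wave equations from root systems, and reflections act on families of hydrodynamic conservation laws in Dubrovin's theory of Frobenius manifolds \cite{dubrovin}. In our argument the root system is deduced from the dispersion relation. No Hamiltonian structure, higher symmetry or Riemann invariants are assumed.

\section{General theory}

\subsection{Wave packets and resonances}

We consider $n\ge1$ wave variables $u=(u^1,\dots,u^n)$ with the dispersionless limit
\begin{equation}\label{hydro}
u_t+\mathbb M(u)u_x=0 .
\end{equation}
The matrix $\mathbb M$ has distinct eigenvalues $v_i$, and its right eigenvectors $X_i$ are regarded as vector fields. All variables are complex. All data are holomorphic in $u$ in a ball $\mathcal U$, which we replace by a smaller ball around a generic point whenever necessary. Linear waves on a uniform background obey
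\begin{equation}\label{disp}
P(k^2,V;u)=0,\qquad V=\om/k .
\end{equation}
Throughout we make three assumptions.
\begin{itemize}
\item[(A1)] $P$ is a polynomial in its first two arguments, irreducible for generic $u$ and of degree $n$ in $V$, with $P(0,V;u)=\prod_i(V-v_i)$.
\item[(A2)] Sound waves are dispersive and genuinely nonlinear: $\om=v_ik+d_ik^3+\dots$ with $d_i\ne0$ and $X_iv_i\neq0$.
\item[(A3)] On no branch does $V$ tend to one of the $v_i$ as $k\to\infty$.
\end{itemize}
Eq.~(\ref{disp}) defines a curve in the plane of $\kk=(k,\om)$. This curve is irreducible, because $k^2$ has simple zeros on the curve $P=0$ and so is not a square there. By (A2) it is not a line. Let $C_u$ be its compact Riemann surface, whose points we call harmonics. The function $k$ has exactly $n$ zeros $a_1,\dots,a_n$ on $C_u$. They are simple, and $V(a_i)=v_i$.

A function $k(u)$ satisfies $k_t+\om_x=0$ on all solutions of Eq.~(\ref{hydro}) precisely when its graph is tangent to the vector fields
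\begin{equation}\label{D}
D_i=X_i+\frac{X_i\om}{v_i-\om_k}\,\frac{\prt}{\prt k},
\end{equation}
where $X_i\om$ is taken at fixed $k$. These are the unique lifts of $X_i$ to the family of curves $C_u$ for which
\begin{equation}\label{cons}
D_i\om=v_iD_ik .
\end{equation}
The condition of Ref.~\cite{ks}, written for any $n$, is the following.
\begin{itemize}
\item[(I)] The distribution spanned by $D_1,\dots,D_n$ is integrable.
\end{itemize}
For $n=1$ it is empty, and Eq.~(\ref{D}) reduces to El's equation \cite{el}.

The poles of $k$ and $\om$ cause no difficulty. At such a pole $(V-v_i)^{-1}$ is bounded by (A3), and we can write $\om-v_ik=\tau^{-\mu}$ with a local coordinate $\tau$ and $\mu>0$. Since $D_i(\om-v_ik)=-kX_iv_i$, we have
\begin{equation}\label{poles}
D_i\tau=\frac{X_iv_i}{\mu(V-v_i)}\,\tau .
\end{equation}
So every $D_i$ is holomorphic there and tangent to the locus of the pole.

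At $a_i$ the field $D_i$ has a simple pole, with $D_ik=-X_iv_i/(3d_ik)+\dots$, and the other $D_j$ are holomorphic. We call any further pole $b$ of $D_i$ an \emph{active resonance} of the $i$th sound branch, and denote the number of them by $N_i$. If $k$ is a local coordinate at $b$, then $\om_k=v_i$ there, which is Benney's long-wave--short-wave resonance \cite{benney}. A root of $\om_k=v_i$ that is cancelled by the numerator in Eq.~(\ref{D}) is not active.

A resonant triad consists of harmonics $p,p',p''$ with $\kk(p)=\kk(p')+\kk(p'')$. Our second condition says that the flow transports the triads born at active resonances.
\begin{itemize}
\item[(II)] At each active resonance $b$ of each branch $i$, the function $k$ is a local coordinate. Moreover, there is a holomorphic family of resonant triads $(p,p',p'')(u,\eta)$, equal to $(b,b,a_i)$ at $\eta=0$ and with $p''\not\equiv a_i$, to which all the $D_j$, acting on the three harmonics simultaneously, are tangent.
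\end{itemize}
If the three group velocities are not all equal, the two resonance equations have independent differentials. By Eq.~(\ref{cons}), tangency is then the algebraic identity
\begin{equation}\label{triad}
(D_jk)(p)=(D_jk)(p')+(D_jk)(p''),\qquad j=1,\dots,n .
\end{equation}

\subsection{Quasiclassical Lax pairs}

Take a nonempty reduced root system with Cartan space $\mathfrak h$ and Weyl group $W$, and let $\la$ range over a compact Riemann surface $\Gamma$. A \emph{quasiclassical Lax pair} consists of two $\mathfrak h$-valued functions $K$ and $\Omega$, meromorphic on a finite branched covering of $\Gamma\times\mathcal U$, with the following properties.
\begin{itemize}
\item[(L1)] At fixed $\la$, we have $K_t+\Omega_x=0$ on all solutions of Eq.~(\ref{hydro}).
\item[(L2)] For each root $\alpha$, the pair $(k,\om)=(\alpha(K),\alpha(\Omega))$ satisfies Eq.~(\ref{disp}), and $\alpha(K)$ is not constant in $\la$.
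\item[(L3)] Outside a finite subset of $\Gamma$ independent of $u$, the functions $K,\Omega$ are locally bounded, and a circuit around a branch point changes $(K,\Omega)$ by an element of $W$.
\end{itemize}

These properties are what remains of an exact pair in the quasiclassical limit. Let an evolution system for $u$ imply
\begin{equation}\label{zc}
\mathbb U_t-\mathbb V_x+[\mathbb U,\mathbb V]=0 .
\end{equation}
Here $\mathbb U,\mathbb V$ take values in a semisimple Lie algebra, depend on $u$ and its $x$-derivatives, and are meromorphic on $\Gamma$ with fixed poles. Their values $\overline{\mathbb U},\overline{\mathbb V}$ on a uniform background commute. If $\overline{\mathbb U}$ is regular semisimple for generic $\la$, we can conjugate them to $iK,-i\Omega\in\mathfrak h$, uniquely up to $W$. This gives (L3).

The terms of Eq.~(\ref{zc}) with one derivative have the form
\[
\overline{\mathbb U}_t-\overline{\mathbb V}_x+[\overline{\mathbb U},\mathbb V_1]+[\mathbb U_1,\overline{\mathbb V}]=0,
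\]
and their Cartan component is (L1). The $\alpha$-component of Eq.~(\ref{zc}), linearized for a wave $\propto e^{i(kx-\om t)}$, is
\[
(\om-\alpha(\Omega))\,\delta\mathbb U_\alpha+(k-\alpha(K))\,\delta\mathbb V_\alpha=0 .
\]
We call the exact pair \emph{nondegenerate} if, in addition, each $\alpha(K)$ depends on $\la$ and the linear form $\delta u\mapsto\delta\mathbb U_\alpha$ is nonzero at $k=\alpha(K)$. This form is then a left eigenvector of the linearized system with frequency $\alpha(\Omega)$, which gives (L2).

Thus every nondegenerate exact pair yields a quasiclassical one. For the pair (\ref{scalar}) we have $\overline{\mathbb U}=\left(\begin{smallmatrix}0&1\\ \overline{\mathcal A}&0\end{smallmatrix}\right)$ and $\overline{\mathbb V}=\overline{\mathcal B}\,\overline{\mathbb U}$. This proves Eqs.~(\ref{AB}) for all nondegenerate scalar pairs.

\subsection{Neighbourhood of a resonance}

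\begin{lemma}\label{local}
Assume (I). Let $D_i$ have a pole of order $m$ at $b$, and let the other $D_j$ be holomorphic there. Then near $b$ there is a first integral $q=r(u)+\zeta^{m+1}$, where $\zeta$ is a local coordinate vanishing at $b$, $X_ir\ne0$, and $X_jr=0$ for $j\ne i$.
\end{lemma}

\begin{proof}
Let $\tau$ be a local coordinate vanishing at $b$, and write $D_i=X_i+\xi\prt_\tau$. The fields $\tau^mD_i$ and $D_j$, $j\neq i$, are holomorphic and independent. By the Frobenius theorem they have a holomorphic integral $q$ with $dq\ne0$. At $\tau=0$ we get $q_\tau=0$, hence $X_jq=0$ for $j\ne i$, and therefore $X_iq\ne0$. It follows that $q_\tau=-X_iq/\xi$ has a zero of order exactly $m$.
\end{proof}

Applied at the points $a_i$, the lemma gives Riemann invariants $r_1,\dots,r_n$. We take them as coordinates and rescale $X_i$ to $\prt_i=\prt/\prt r_i$. Then (I) says that the $D_i$ commute. We normalize each integral of Lemma~\ref{local} by $r=r_i$, which determines it uniquely. In particular, the integral at $a_i$ is invariant under $\kk\to-\kk$. Hence the expansion $\kk_i(\zeta)$ of $\kk$ at $a_i$ is odd in $\zeta$.

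The rest of the argument depends on the following property.
\begin{itemize}
\item[(J)] At every pole $b$ of $D_i$ there is a local coordinate $\zeta$, vanishing at $b$, in which the expansion $\kk_b(\zeta)$ of $\kk$ satisfies
\begin{equation}\label{jump}
D_j\zeta^2=-\delta_{ij},\qquad \kk_b(\zeta)-\kk_b(-\zeta)=m_b\,\kk_i(\zeta),\qquad m_b\in\mathbb Z\setminus\{0\}.
\end{equation}
\end{itemize}
For $b=a_i$ it holds with $m_b=2$.

\begin{lemma}\label{fromII}
Under condition (I), condition (II) is equivalent to (J) with $m_b=\pm1$ at all active resonances.
\end{lemma}

\begin{proof}
Assume (II). At $b$ we have $\om_k=v_i\ne v_j$, so Lemma~\ref{local} applies. On the family of triads, the normalized integrals $q(p),q(p'),q(p'')$ are annihilated by $n$ independent vector fields in $n+1$ variables. The last of them has nonzero differential, so the first two are functions of it. All three equal $r_i$ at $\eta=0$, so they coincide:
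\[
\zeta(p)^{m+1}=\zeta(p')^{m+1}=\zeta(p'')^2 .
\]
As $p\neq p'$, we have $\zeta(p')=\varepsilon\zeta(p)$ with a root of unity $\varepsilon\ne1$. The relation $k(p)-k(p')=k(p'')$ now shows that $\zeta(p)$ and $\zeta(p'')$ vanish to the same order in $\eta$. Hence $m=1$, $\varepsilon=-1$ and $\zeta(p'')=\pm\zeta(p)$, which is Eq.~(\ref{jump}) with $m_b=\pm1$.

Conversely, Eq.~(\ref{jump}) shows that $dk/d\zeta\ne0$ at $b$, and the triads with coordinates $(\zeta,-\zeta,m_b\zeta)$ satisfy (II).
\end{proof}

It is convenient to continue algebraically. Let $F$ be the algebraic closure of the field of meromorphic functions on $\mathcal U$. We regard Eq.~(\ref{disp}) as a curve $C$ over $F$, with function field $L=F(k,\om)$. The $D_j$ are derivations of $L$ extending $\prt_j$, and a pole of $D_j$ is a point whose local ring is not preserved by $D_j$. We use two standard facts: derivations extend uniquely to algebraic extensions, and Puiseux series over $F$ form an algebraically closed field.

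\begin{lemma}\label{exp}
Let $D$ act on Puiseux series in $z$ by $\prt_j$ on the coefficients and by $Dz=c\in F\setminus\{0\}$. Let $y$ have positive order. If $Dy\in F[[y]]$, then $y\in F[[z]]$. If $Dy=0$, then $y=0$.
\end{lemma}

\begin{proof}
If $\mu$ is the least noninteger exponent in $y$, then $Dy$ contains $z^{\mu-1}$. But all noninteger exponents in an element of $F[[y]]$ are at least $\mu$. For the second statement, differentiate the leading term.
\end{proof}

\begin{lemma}\label{fromLax}
If a quasiclassical Lax pair exists, then (I) and (J) hold. If it is of type $A_1$, there are no active resonances.
\end{lemma}

\begin{proof}
Fix a root $\beta$. By (L2), $\kk_\beta=(\beta(K),\beta(\Omega))$ runs over all of $C_u$ as $\la$ varies. By (L1), it gives an integral manifold of the $D_j$ at each fixed $\la$. This proves (I).

Let $b$ be a pole of $D_i$, attained by a branch of $\kk_\beta$ at $\la=\gamma(u)$. Expand in fractional powers of $z=\la-\gamma$, with $D_j$ acting as $\prt_j$ at fixed $\la$. If $\gamma$ were constant, or if $\kk_\beta$ contained only integer powers of $z$, then $D_i$ would preserve the local ring at $b$. So $\gamma$ is not constant, and by (L3) the circuit around $\gamma$ acts by some $w\in W$ that changes $\kk_\beta$.

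The finite value $K(\gamma)$ is fixed by $w$. The stabilizer of a point is generated by the reflections that it contains \cite[\S1.12]{humphreys}. Hence $w^{-1}\beta-\beta$ is an integer combination of roots $\alpha$ with $\alpha(K(\gamma))=0$. In type $A_1$ the root $\beta$ is itself such a root, so $b=a_i$.

For each such $\alpha$, the harmonic $\kk_\alpha$ tends to some $a_l$. The normalized integral $r_l+\zeta^2$, evaluated at $\kk_\alpha$, is independent of $u$ at fixed $\la$. By Lemma~\ref{exp} it is a holomorphic function $\varphi(\la)$, and $\varphi(\gamma(u))=r_l$. This identity determines both $l$ and $\varphi$, and gives $\varphi'(\gamma)\neq0$. Therefore all these roots have $\kk_\alpha=\pm\kk_l(\zeta)$, with the same $\zeta=(\varphi(\la)-r_l)^{1/2}$.

The circuit thus changes $\kk_\beta$ by $-m\,\kk_l(\zeta)$, with a nonzero integer $m$. So $\kk_\beta-\frac m2\kk_l(\zeta)$ is single-valued and bounded, that is, a power series in $\zeta^2$. It follows that $\zeta$ is a local coordinate at $b$, with $D_j\zeta^2=-\delta_{lj}$. Since $b$ is a pole of $D_i$, we have $l=i$, and Eq.~(\ref{jump}) follows.
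\end{proof}

\subsection{The root system}

In this subsection and the next we assume only (I) and (J). Let $\overline L$ be the algebraic closure of $L$. Let $\HH\subset\overline L^2$ be the set of pairs $\beta=(k_\beta,\om_\beta)$ with $k_\beta\notin F$ that satisfy Eqs.~(\ref{disp}) and (\ref{cons}). Differentiating Eq.~(\ref{disp}) shows that these pairs are exactly the embeddings $L\to\overline L$ over $F$ that commute with the $D_j$. In particular, $\alpha_0=(k,\om)$ belongs to $\HH$. Let $E$ be the $\mathbb C$-linear span of $\HH$. Since the dispersion curve is irreducible and is not a line,
\begin{equation}\label{line}
\text{it contains no infinite arithmetic progression, over any field.}
\end{equation}

\emph{Reflections.} Fix $\alpha\in\HH$ and an index $i$. Send $\alpha$ to $\kk_i(\zeta)$, and extend this to an embedding of $\overline L$ into Puiseux series in $\zeta$. It commutes with the $D_j$, where $D_j\zeta^2=-\delta_{ij}$. Each $\beta\in\HH$ tends to some point $b\in C$ as $\zeta\to0$. We apply Lemma~\ref{exp} with $D=D_i$ and $z=\zeta^2$.
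\begin{itemize}
\item If $b$ is not a pole of $D_i$, take for $y$ a local parameter at $b$, evaluated at $\beta$. Then $y\in F[[\zeta^2]]$, so $\beta$ is even in $\zeta$.
\item If $b$ is a pole of $D_i$, let $\zeta_b$ be the coordinate of Eq.~(\ref{jump}) and take $y=\zeta_b(\beta)^2-\zeta^2$. Then $y=0$, so $\beta=\kk_b(\pm\zeta)$.
\end{itemize}
By Eq.~(\ref{jump}), the substitution $\zeta\to-\zeta$ therefore acts on $\HH$ as
\begin{equation}\label{refl}
\sigma_\alpha\beta=\beta-\langle\beta,\alpha\rangle\alpha,\qquad \langle\beta,\alpha\rangle\in\mathbb Z,\qquad\langle\alpha,\alpha\rangle=2,
\end{equation}
where $\langle\beta,\alpha\rangle=0$ in the first case and $\pm m_b$ in the second. The substitution is a field automorphism over $F$ commuting with the $D_j$, and the right-hand side of Eq.~(\ref{refl}) lies in $\overline L^2$. So $\sigma_\alpha$ is a linear reflection of $E$ that preserves $\HH$.

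Only one reflection along $\alpha$ can preserve $\HH$. Indeed, the product of two different ones would fix $\alpha$ and translate some $\beta\in\HH$ by a nonzero multiple of $\alpha$, contrary to (\ref{line}). Thus $\sigma_\alpha$ depends neither on $i$ nor on the embedding.

We call $\beta$ \emph{linked} to $\alpha$ if $\langle\beta,\alpha\rangle\ne0$. This relation is symmetric. If $\langle\beta,\alpha\rangle=0$ and $\langle\alpha,\beta\rangle=c\neq0$, then $(\sigma_\beta\sigma_\alpha)^{2j}\alpha=\alpha-2jc\beta$, again contrary to (\ref{line}).

Every series $\kk_b(\pm\zeta)$ at a pole of $D_i$ does occur in $\HH$. It lies on the dispersion curve and on its translate by $\pm m_b\alpha$. These curves are distinct by (\ref{line}), so the series is algebraic over $F(\alpha)$. Consequently
\begin{equation}\label{count}
\text{exactly $2N_i+2$ elements of $\HH$ are linked to $\alpha$.}
\end{equation}

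\emph{Finiteness.} Let $R$ be the set of elements joined to $\alpha_0$ by chains of links. Suppose that a shortest chain begins with $\gamma_0,\gamma_1,\gamma_2,\gamma_3$. Then $\sigma_{\gamma_1}\gamma_2$ is linked to both $\gamma_0$ and $\gamma_3$, which shortens the chain. So two links always suffice, and $R$ is finite by (\ref{count}).

The set $R$ is preserved by its own reflections, and the numbers $\langle\beta,\alpha\rangle$ are integers. It is therefore an irreducible root system in its span \cite[Ch.~VI, \S1]{bourbaki}. It is reduced: an element $2\alpha$ would be linked to $\alpha$ and would tend to a zero of $k$, hence to $a_i$, and so would equal $\pm\alpha$.

\emph{Type.} For any $\beta\in R$, the isomorphism $F(\alpha_0)\to F(\beta)$ extends to an automorphism of $\overline L$ commuting with the $D_j$. This automorphism preserves $\HH$ and is linear on $E$. By the uniqueness of the reflections it preserves the numbers $\langle\cdot,\cdot\rangle$, so it is an automorphism of $R$ taking $\alpha_0$ to $\beta$. Hence all roots have the same length, and $R$ is of type $A$, $D$ or $E$.

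In particular, $m_b=\pm1$ at all active resonances. In such a root system exactly $4h-6$ roots are not orthogonal to a given one, where $h$ is the Coxeter number \cite[Ch.~VI, \S1.11]{bourbaki}. Comparison with (\ref{count}) gives
\begin{equation}\label{cox}
N_i=2h-4,\qquad i=1,\dots,n .
\end{equation}

\subsection{The spectral parameter}

Let $L_R$ be the field generated over $F$ by the components of all roots. Let $G$ be the group of its automorphisms over $F$ that commute with the $D_j$ and permute $R$. This group is finite. It contains all the $\sigma_\alpha$, $\alpha\in R$, so it is transitive on $R$.

Let $L_0$ be the fixed field of $G$. Every automorphism of $\overline L$ over $L$ restricts to an element of $G$. Hence $L_0\subset L$, and $[L:L_0]=|R|$ by transitivity. Thus $L_0$ is the function field of a curve covered by $C$ with degree $|R|$, and it is preserved by the $D_j$.

We claim that the $D_j$ have no poles on this curve. If a point $b\in C$ is not a pole of any $D_j$, they preserve its local ring, and hence the intersection of that ring with $L_0$. Now let $b$ be a pole of $D_i$, and embed $\overline L$ in Puiseux series by $\alpha_0\mapsto\kk_b(\zeta)$. The series $\kk_b(\zeta)$ and $\kk_i(\zeta)$ are algebraic over each other, so $\kk_i(\zeta)$ is the image of a root $\alpha$ linked to $\alpha_0$. The substitution $\zeta\to-\zeta$ is $\sigma_\alpha\in G$, and therefore $L_0\subset F((\zeta^2))$. The local ring under $b$ is then $L_0\cap F[[\zeta^2]]$. It is preserved by all $D_j$, because $D_j\zeta^2=-\delta_{ij}$. This proves the claim.

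Moreover, some element of $G$ takes $\alpha_0$ to $\alpha$. So every function in $L_0$ has the same expansion at $b$ as at $a_i$, and these two points have the same image.

Over a smaller ball $\mathcal U$ we now have a smooth family of compact Riemann surfaces with commuting holomorphic lifts of the $\prt_j$. Their flows identify all these surfaces with a single one, $\Gamma$. We obtain maps
\[
\la:C_u\to\Gamma,\qquad \deg\la=|R|,\qquad D_j\la=0 .
\]
Near $a_i$ the integral $\la$ is a nonconstant function of $r_i+\zeta^2$. Hence $\la(a_i)$ is a nonconstant function of $r_i$ alone. By Eq.~(\ref{poles}), the poles of $k$ and $\om$ lie over fixed points of $\Gamma$.

Consider the function $\Delta=\prod_{\alpha\in R}k_\alpha$ on $\Gamma$, which is the norm of $k$. It has fixed poles, and simple zeros at the points $\la(a_i)$. The ratio of its values for two backgrounds that differ only in $r_1$ has one simple zero and one simple pole. Therefore $\Gamma$ is the Riemann sphere. Placing a pole of $\Delta$ at infinity and redefining $r_i=\la(a_i)$, we get
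\begin{equation}\label{delta}
\prod_{\alpha\in R}k_\alpha=g(u)\,\frac{\Pi(\la)}{Q(\la)},\qquad \Pi(\la)=\prod_{i=1}^n(\la-r_i),
\end{equation}
where $Q$ is a polynomial of degree less than $n$ with constant coefficients. This is the general form of Eq.~(\ref{nls}).

Finally, $k_\alpha$ and $\om_\alpha$ are linear in $\alpha$. So they equal $\alpha(K)$ and $\alpha(\Omega)$ for some $K,\Omega$ with values in the dual of the span of $R$. Properties (L1) and (L2) hold by the definition of $\HH$. If all the $D_j$ are holomorphic at a critical point of $\la$, their flows show that the critical value is fixed. The remaining critical points lie over the $r_i$, where the monodromy is a reflection $\sigma_\alpha$. This gives (L3).

We have shown that (I) and (J) imply both $m_b=\pm1$ and the existence of a pair of type $A$, $D$ or $E$. Together with Lemmas~\ref{fromII} and \ref{fromLax}, this proves our main result.

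\begin{theorem}\label{main}
Under assumptions (A1)--(A3), the following statements are equivalent.
\begin{itemize}
\item[(a)] A quasiclassical Lax pair exists, for some root system and some curve $\Gamma$.
\item[(b)] Conditions (I) and (II) hold.
\item[(c)] A quasiclassical Lax pair exists with $\la$ on the Riemann sphere and with an irreducible root system $R$ of type $A$, $D$ or $E$. Here $\la$ is a rational function on $C_u$, and the harmonics with a given generic value of $\la$ correspond one-to-one to the roots.
\end{itemize}
In this case each sound branch has $2h-4$ active resonances, the moving branch points of $(K,\Omega)$ form a complete set of Riemann invariants, and Eq.~(\ref{delta}) holds. In particular, (I) and (II) are necessary for the existence of a nondegenerate exact Lax pair.
\end{theorem}

\subsection{The AKNS scheme}

Suppose that (I) holds and that there are no active resonances. Then $h=2$ and $R=A_1$. The functions $k^2$ and $V$ are rational in $\la$ with fixed poles, and Eq.~(\ref{delta}) becomes $k^2=e(u)^2\,\Pi/Q$.

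Multiply Eq.~(\ref{cons}) by $\la^{-n/2}\sqrt Q$ and take the constant term at $\la=\infty$. This gives $\prt_if=v_i\prt_ie$ for some function $f(u)$, so $e_t+f_x=0$. The reciprocal transformation $dy=e\,dx-f\,dt$ replaces $(k,\om)$ by $(k/e,\ \om-kf/e)$, and reduces the problem to $e=1$.

Eq.~(\ref{cons}) now reads $\prt_i(V\sqrt\Pi)=v_i\prt_i\sqrt\Pi$. Hence the principal part $c_\nu(\la)$ of $V\sqrt\Pi$ at each finite pole $\la_\nu$ of $V$ is independent of $u$. So is the polynomial part $c_\infty(\la)$ of $\la^{-n/2}V\sqrt\Pi$ at infinity. These data determine $V$:
\begin{equation}\label{normal}
k^2=\frac{\Pi}{Q},\qquad
V=\left[\frac{\la^{n/2}c_\infty(\la)}{\sqrt\Pi}\right]_\infty+\sum_\nu\left[\frac{c_\nu(\la)}{\sqrt\Pi}\right]_{\la_\nu},
\end{equation}
where the brackets denote the polynomial and principal parts.

To obtain an exact pair, take $\mathcal A=-\Pi/(4Q)$ in Eqs.~(\ref{scalar}), with the coefficients of the monic polynomial $\Pi$ as unknown fields. Let $\mathcal B$ be a rational function of $\la$ with unknown coefficients, whose poles are bounded by those of $V$. The compatibility condition is
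\begin{equation}\label{exact}
\Pi_t=2\mathcal B_x\Pi+\mathcal B\Pi_x+2Q\mathcal B_{xxx}.
\end{equation}
It consists of $n$ evolution equations and of differential constraints on the coefficients of $\mathcal B$. Systems of this kind are known from the theory of energy-dependent potentials \cite{af,bkm}, as is their dispersionless limit \cite{fp}.

Without its last term, Eq.~(\ref{exact}) reads $(\sqrt\Pi)_t=(\mathcal B\sqrt\Pi)_x$. The principal and polynomial parts considered above, now formed from $\mathcal B$, are then independent of $x$. Setting them equal to $-c_\nu$ and $-c_\infty$ gives $\mathcal B=-V$ and the required equations $\prt_tr_i+v_i\prt_xr_i=0$.

Linearization of Eq.~(\ref{exact}) about a uniform state with $\mathcal B=-V$ gives
\[
(kV-\om)\,\delta\Pi=2k(\Pi-k^2Q)\,\delta\mathcal B .
\]
For generic $k$, the polynomial $\Pi-k^2Q$ has $n$ simple roots. A nonzero solution has $\delta\Pi\ne0$ and $\deg\delta\Pi<n$. So $\delta\Pi$ is nonzero at one of these roots $\la_*$, and then $\om=kV(\la_*)$. Conversely, each root gives the solution
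\[
\delta\Pi=\frac{\Pi-k^2Q}{\la-\la_*},\qquad \delta\mathcal B=\frac{V(\la)-V(\la_*)}{2(\la-\la_*)} .
\]
Thus the dispersion relation of Eq.~(\ref{exact}) is exactly (\ref{normal}). With the last statement of Lemma~\ref{fromLax}, we arrive at the following result.

\begin{theorem}\label{aknsthm}
Under assumptions (A1)--(A3), a quasiclassical Lax pair of the AKNS type $A_1$ exists if and only if (I) holds and there are no active resonances. In this case a reciprocal transformation brings the dispersion relation to the form (\ref{normal}). This form and its dispersionless limit are realized by the system (\ref{exact}), which has the exact Lax pair (\ref{scalar}).
\end{theorem}

\section{Examples}

\subsection{Kaup--Boussinesq and related systems}

For $n=2$, constant $Q$ and $c_\infty=c\la$, with no finite poles, Eq.~(\ref{normal}) gives
\[
k^2\propto(\la-r_1)(\la-r_2),\qquad V=c\left(\la+\frac{r_1+r_2}2\right).
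\]
This covers the NLS equation and the Kaup--Boussinesq, derivative NLS and Landau--Lifshitz systems of Ref.~\cite{ks}. The choice $Q\propto\la$ gives the second family of Refs.~\cite{k24a,k24b}, which contains the Zakharov--Ito system.

\subsection{Fifth-order scalar equations}

For $n=1$ condition (I) gives no information, but condition (II) does. Let
\[
\om=v(u)k+d(u)k^3+k^5,\qquad v'\ne0,\quad d\neq0,
\]
so that
\[
Dk=-\frac{v'+d'k^2}{k(3d+5k^2)} .
\]
The two resonances $k^2=-3d/5$ are inactive exactly when $v'=\frac35dd'$.

Otherwise we must consider the triads $k_1+k_2+k_3=0$ with $k_1k_2k_3\neq0$. They are resonant when $\sum k_a^2=-6d/5$, and then $k_a(3d+5k_a^2)=5k_1k_2k_3$ for each $a$. Hence
\[
\sum_aDk_a=-\frac{3v'-\frac65dd'}{5k_1k_2k_3},
\]
and Eq.~(\ref{triad}) gives $v'=\frac25dd'$. By Theorem~\ref{main}, a quasiclassical pair exists in exactly two cases:
\[
v=\tfrac3{10}d^2+\mathrm{const}\quad(A_1),\qquad v=\tfrac15d^2+\mathrm{const}\quad(A_2).
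\]
The first is the dispersion relation of the fifth-order KdV flow. The second is that of the Sawada--Kotera and Kaup--Kupershmidt equations. This agrees with the symmetry classification of homogeneous equations \cite{sw}, although only the linearized equation has been used.

\subsection{Boussinesq equation and a system without a Lax pair}

Consider the two systems formed by $\rho_t+u_x=0$ and one of the equations
\begin{align}
&u_t+\rho\rho_x-\prt_x^3\rho=0, &&V^2=\rho+k^2,\label{b3}\\
&u_t+\rho^3\rho_x-5\rho^2\prt_x^3\rho+8\rho\,\prt_x^5\rho-4\prt_x^7\rho=0, &&V^2=(\rho+k^2)(\rho+2k^2)^2 .\label{b5}
\end{align}
The first is the Boussinesq equation. The second is suggested by the dihedral Frobenius manifolds \cite{dubrovin}. Both satisfy (A1)--(A3). With $\mu=3$ and $\mu=5$ respectively, their dispersion curves are parametrized by
\[
k=\sqrt\rho\,\sinh\theta,\qquad \om=\frac{\rho^{(\mu-1)/2}}{\mu-1}\sinh(\mu-1)\theta .
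\]
Put
\[
\la=u+\frac2\mu\,\rho^{\mu/2}\cosh\mu\theta .
\]
At fixed $\la$ we have $\theta_u=-(2\rho^{\mu/2}\sinh\mu\theta)^{-1}$ and $\theta_\rho=-\coth(\mu\theta)/(2\rho)$, so
\[
k_\rho=\om_u=-\frac{\cosh(\mu-1)\theta}{2\sqrt\rho\,\sinh\mu\theta},\qquad
\rho^{\mu-2}k_u=\om_\rho=-\frac{\rho^{(\mu-3)/2}\cosh\theta}{2\sinh\mu\theta}.
\]
These identities say that $k_t+\om_x=0$ on all dispersionless solutions. Thus both systems pass the test (I).

The Riemann invariants are $r_\pm=u\pm\frac2\mu\rho^{\mu/2}$. The poles of $D_+$ are at $\theta_j=2\pi ij/\mu$, where $\la=r_+$, and $\theta_0=0$ is the point $a_+$. At each pole the coordinate $\zeta=(\la-r_+)^{1/2}$ is the same odd function of $\delta=\theta-\theta_j$, and
\[
\kk(\theta_j+\delta)-\kk(\theta_j-\delta)=2\cos\frac{2\pi j}{\mu}\;\kk(\delta).
\]
The poles of $D_-$ follow by the shift $\theta\to\theta+i\pi$.

For $\mu=3$ each branch has two active resonances, with multiplier $-1$. Hence $h=3$, and we recover the type $A_2$ of the Boussinesq Lax pair. By Theorem~\ref{aknsthm}, there is no pair of AKNS type.

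For $\mu=5$ the multiplier $2\cos(2\pi/5)=(\sqrt5-1)/2$ is not an integer, so (J) fails. By Lemma~\ref{fromLax}, no evolution system with the dispersionless limit and dispersion relation of Eq.~(\ref{b5}) has a nondegenerate Lax pair, in any semisimple Lie algebra or on any curve. The test (I) alone is therefore not sufficient, even for two wave variables.

\section{Conclusion}

Under assumptions (A1)--(A3), the dispersionless limit and the dispersion relation decide whether a quasiclassical Lax pair exists, and the pair can be constructed from them. The spectral parameter is the integral of the packet's motion. The roots are the waves that share its value, and addition of roots is three-wave resonance. The number of active resonances gives the Coxeter number, and it vanishes exactly in the AKNS scheme.

Theorem~\ref{main} does not assert that a particular wave equation satisfying (I) and (II) is integrable, since these conditions do not involve its nonlinear dispersive terms. We have constructed an exact system only for $h=2$. Its construction for $h>2$, and the extension to reducible or transcendental dispersion relations, are not treated here.

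\end{document}
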